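\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\BG}{\mathbb{B}_3}
\newcommand{\SG}[1]{\mathbb{S}_{#1}}
\newcommand{\AG}[1]{\mathbb{A}_{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\fie}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\toba}{\mathfrak{B}}
\newcommand{\trid}{\triangleright}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\PSL}{\mathrm{PSL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Nichols algebras with the most cubic relations]{Hurwitz orbits,
transpositions and Nichols algebras with the most cubic relations}
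\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an $N$-dimensional Yetter-Drinfeld module whose support is a
conjugacy class generating a non-abelian group. For $N\ge10$ we prove that the
kernel of the shuffle map on $V^{\otimes3}$ has dimension at most
$\frac16N(2N^2-2N-9+3\sqrt{8N+1})$, with equality precisely for the modules of
Fomin-Kirillov type. This extends the classification of Nichols algebras with
many cubic relations to a weaker inequality, which is sharp in infinitely many
dimensions. We also find the next threshold. No assumption is made on the rack
or the field, and $V$ need not be irreducible.
\end{abstract}

\maketitle

\section*{Introduction}

The Lifting Method of Andruskiewitsch and Schneider \cite{AS} leads from
pointed Hopf algebras to Nichols algebras over groups. A basic case is that of
a Yetter-Drinfeld module $V$ whose support $X$ is a conjugacy class generating
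a non-abelian group. The best known examples belong to the transpositions of
$\SG n$. They go back to Fomin and Kirillov \cite{FK} and to Milinski and
Schneider \cite{MS}. Their Nichols algebras are finite-dimensional for $n\le5$.
In characteristic zero they were recently shown to be infinite-dimensional for
$n\ge6$ \cite{AAHLRV}; see also \cite{Zh} for the quadratic algebras. Over
finite solvable groups in characteristic zero, the finite-dimensional examples
were determined in \cite{AHV}.

Another line of work singles out Nichols algebras by their relations of low
degree. Gra\~na, Heckenberger and Vendramin \cite{GHV} did this in degree two.
Heckenberger, Lochmann and Vendramin \cite{HLV1} say that $\toba(V)$ has many
cubic relations if the number
\[
\delta(V)=\tfrac13N(N^2-1)-\dim\ker(1+c_{12}+c_{12}c_{23}),\qquad N=\dim V,
\]
is at most zero. They classified these algebras when $V$ is absolutely
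irreducible and $X$ is braided. In \cite{HLV2} they replaced braidedness by a
condition on the Hurwitz orbits in $X^3$, and they reduced the general case to
a conjecture on cellular automata. All examples have $N\le10$.

In this paper we ask how small $\delta(V)$ can be in any given dimension. We
show that
\[
\delta(V)\ge\tfrac16N\bigl(2N+7-3\sqrt{8N+1}\bigr)\qquad\text{for all }N\ge10,
\]
and that equality characterizes the modules of Fomin-Kirillov type. The right
hand side vanishes at $N=10$ and grows like $N^2/3$. Hence the inequality of
\cite{HLV1} can be relaxed by this amount, for arbitrary racks, and the
classification gains exactly one infinite family. It follows that this family
also has the smallest possible components of degrees two and three. Outside it
we have $\delta(V)\ge(\frac23-o(1))N^2$, and $\delta(V)$ is at least of order
$N^{7/3}$ unless $X$ maps onto a class of transpositions. Both the constant
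$\frac23$ and the exponent $\frac73$ are optimal.

The proof has two parts. The first is an estimate on every Hurwitz orbit. From
\cite{HLV2} we take the passage to the modular group, the intersection property
of cycles, and the idea of weighting triples by cycle lengths. In place of
cellular automata we regard the kernel as a space of $1$-cocycles, as in Fox's
calculus \cite{Fox}, and count generators of a stabilizer. The second part is
an extremal property of transpositions: if an element of $X$ fails to commute
with exactly $k$ elements of $X$, then $\#X\le(k+2)(k+4)/8$. This sharpens the
bound $k^2/2+1$ of \cite[\S2]{HLV2}. It depends on the classification of finite
simple groups, through a theorem of Liebeck and Saxl \cite{LS} and a list of
small conjugacy classes. The case $\delta(V)\le0$ needs only the first part.

Section~\ref{sec:H} treats racks and Hurwitz orbits. Section~\ref{sec:NA}
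states the main theorems and relates the shuffle map to the orbits. The
resulting inequality is derived in Section~\ref{sec:ineq}.
Section~\ref{sec:size} bounds the size of a rack, and Section~\ref{sec:proof}
completes the proofs. The tables are in the appendix.

\section{Racks, Hurwitz orbits and the modular group}\label{sec:H}

\subsection{Racks}

Throughout, $X$ is a finite conjugacy class which generates a non-abelian group
$G$. It is a rack with $x\trid y=xyx^{-1}$, and $G_X$ is its enveloping group.
We write $X_n$ for the rack of transpositions of $\SG n$. The names of the
other racks are those of \cite{HLV1}, where $X_3,X_4,X_5$ are called
$\mathbb D_3,\mathcal A,\mathcal C$.

Let $\ell(x,y)$ be the size of the orbit of $(x,y)\in X^2$ under
$(x,y)\mapsto(x\trid y,x)$. Then $\ell(x,y)\le2$ means that $x$ and $y$
commute, and $\ell(x,y)=3$ means that $x\ne y$ and $xyx=yxy$. Fix $x\in X$ and
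put
\begin{gather*}
d=\#X,\qquad k_n=\#\{y\in X\mid\ell(x,y)=n\},\qquad k=\sum_{n\ge3}k_n,\\
m=\#\{y\in X\mid \ell(x,y)=3,\ x^3y=yx^3\}.
\end{gather*}
These numbers do not depend on $x$. For $n\ge3$, conjugation by $x$ permutes
the elements counted by $k_n$ without fixed points. Hence $k_n\ne1$ for
$n\ge3$, $k\ge2$, and $3\mid m$. We set
\begin{equation}\label{eq:Phi}
\Phi=k^2-6k_3-4k_4-\tfrac45k_5-m\ \ge\ k^2-6k-m.
\end{equation}

\begin{lemma}\label{lem:nine}
If $\Phi\le0$, then $X$ is one of the nine racks in Table~\ref{tab:N}.
\end{lemma}

\begin{proof}
By \cite[Thm.\,2.37]{GHV}, these nine racks are characterized by the inequality
$\sum_{n\ge3}\frac{n-2}{2n}k_n\le1$. We verify it. From $\Phi\le0$ we get
\[ k(k-4)\le2k_3+m\le3k_3 .\]
If $k\ge7$, then $k=k_3=m=7$, which contradicts $3\mid m$. Let $k=6$. Then
$k_3\ge4$. The value $k_3=4$ would require $m=4$, and $k_3=5$ would require
$k_n=1$ for some $n$. So $k_3=6$, and the sum is $1$.

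Let $k\le5$. If $k_n\ne0$ for some $n\ge5$, then $k_3+k_4\le k-2$ and
$k^2\le6(k-2)+\frac85+m$. This is false, since here $m\le3$ for $k=5$ and $m=0$
for $k\le4$. Hence the sum is $k_3/6+k_4/4$. It is at most $1$ if $k\le4$. If
$k=5$, then $2k_3+m\ge5$ forces $k_3\ge3$, and again the sum is at most $1$.
\end{proof}

\subsection{Hurwitz orbits and their cusps}

The braid group $\BG$ acts on $X^3$ by
\[
\sigma_1(x,y,z)=(x\trid y,x,z),\qquad\sigma_2(x,y,z)=(x,y\trid z,y).
\]
Put $\Delta=\sigma_1\sigma_2\sigma_1$ and $\theta=\Delta^2=(\sigma_1\sigma_2)^3$.
Conjugation by $\Delta$ interchanges $\sigma_1$ and $\sigma_2$. The element
$\theta$ is central, $\BG/\langle\theta\rangle=\PSL(2,\Z)$, and $\theta$
conjugates the entries of $(x,y,z)$ by $xyz$.

Let $\cO$ be a transitive $\BG$-set such that $\bO=\cO/\langle\theta\rangle$
has a finite number $n$ of elements. Let $r$ be the order of $\theta$ on $\cO$,
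with $r=0$ if this order is infinite. A \emph{cycle} is an orbit of $\sigma_1$
on $\cO$, and a \emph{cusp} is an orbit of $\sigma_1$ on $\bO$. The size $w_v$
of a cusp $v$ is its \emph{width}. There is $\lambda_v\in\Z/r$ with
$\sigma_1^{w_v}\tau=\theta^{\lambda_v}\tau$ for all $\tau\in\cO$ over $v$. Let
$\rho_v$ be the order of $\lambda_v$. The cycles over $v$ have length
$w_v\rho_v$, and for finite $\cO$ there are $r/\rho_v$ of them. We call $v$
\emph{ramified} if $\rho_v>1$.

Let $\nu_\infty$ be the number of cusps and $\nu'$ the number of ramified
cusps. Let $\nu_2$ and $\nu_3$ be the numbers of fixed points of $\Delta$ and
of $\sigma_1\sigma_2$ on $\bO$. These are the \emph{elliptic points}. We use
two classical facts, see \cite[Ch.\,2]{Iw}. First,
\begin{equation}\label{eq:genus}
n=12(g-1)+6\nu_\infty+3\nu_2+4\nu_3
\end{equation}
for an integer $g\ge0$. Second, the stabilizer $\bG\subseteq\PSL(2,\Z)$ of a
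point of $\bO$ is generated by $2g$ elements, one elliptic element for each
elliptic point, and one primitive parabolic element for each cusp. The product
of these elliptic and parabolic generators, in a suitable order, is a product
of commutators of the first $2g$ generators.

We put $n_0=n/6$ if $\nu_2=\nu_3=0$, $n_0=n/3$ if $\nu_3=0<\nu_2$, $n_0=n/2$ if
$\nu_2=0<\nu_3$, and $n_0=n$ otherwise.

\begin{lemma}\label{lem:cong}
Let $\Lambda=\sum_v\lambda_v$.
\begin{enumerate}
\item If $\nu_2>0$ then $2\nmid r$. If $\nu_3>0$ then $3\nmid r$.
\item In $\Z/r$ we have $6\Lambda=n$. Moreover, $2\Lambda=n/3$ if $\nu_3=0$,
and $3\Lambda=n/2$ if $\nu_2=0$.
\item If all $\rho_v$ are finite and $L$ is their least common multiple, then
$r\mid n_0L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Delta\tau=\theta^j\tau$, then $\theta^{2j-1}\tau=\tau$. Similarly,
$\sigma_1\sigma_2\tau=\theta^j\tau$ gives $\theta^{3j-1}\tau=\tau$.

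(2) For $\zeta\in\mathbb C^\times$ with $\zeta^r=1$, consider the monomial
representation $M_\zeta=\mathbb C\cO/(\theta-\zeta)\mathbb C\cO$ of dimension
$n$. The character $\det M_\zeta/\det M_1$ of $\BG$ takes the value
$\zeta^\Lambda$ on $\sigma_1$, and hence on $\sigma_2$. Its value on $\theta$
is $\zeta^n$. If $\nu_3=0$, its value on $\sigma_1\sigma_2$ is $\zeta^{n/3}$.
If $\nu_2=0$, its value on $\Delta$ is $\zeta^{n/2}$. This gives (2).

(3) Multiply the equations in (2) by $L$.
\end{proof}

From now on $\cO\subseteq X^3$ is a Hurwitz orbit with $C$ cycles. Two cusps,
possibly equal, are \emph{adjacent} if $\Delta$ maps a point of one to a point
of the other. The next lemma is essentially contained in \cite[\S4]{HLV2}.

\begin{lemma}\label{lem:adj}
We have $\#\cO\le C^2$. If $v$ and $v'$ are adjacent, then
$\gcd(\rho_v,\rho_{v'})=1$. In particular, a cusp adjacent to itself is
unramified.
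\end{lemma}

\begin{proof}
The braid $\sigma_1$ preserves the last entry of a triple, $\sigma_2$ preserves
the first, and both preserve the product. So a $\sigma_1$-orbit and a
$\sigma_2$-orbit have at most one common point, and $\#\cO\le C^2$. Let $\tau$
lie over $v$ and $\Delta\tau$ over $v'$. In
$\langle\theta\rangle/\langle\theta^r\rangle$, the stabilizers of the
$\sigma_1$-orbit and of the $\sigma_2$-orbit of $\tau$ have orders $\rho_v$ and
$\rho_{v'}$. An element of both fixes $\tau$ and is therefore trivial.
\end{proof}

\subsection{Systems of meridians}

Let $\tau\in\cO$ have stabilizer $\Gamma\subseteq\BG$, so that
$\bG=\Gamma/\langle\theta^r\rangle$. Choose braids $b_1,\dots,b_C$ such that
$b_i^{-1}\tau$ lies in the $i$-th cycle. If this cycle has length $a_i$, we
call $\mu_i=b_i\sigma_1^{a_i}b_i^{-1}\in\Gamma$ its \emph{meridian}.

\begin{definition}
A \emph{system} for $\cO$ consists of such $\tau,b_1,\dots,b_C$ and of $\gamma$
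elements of $\Gamma$ which, together with the meridians, generate $\Gamma$. Its
\emph{cost} is $C-1+\gamma$. The $i$-th cycle is \emph{repeated} if
$\mu_i=\mu_j$ for some $j<i$.
\end{definition}

The parabolic generator of $\bG$ at a cusp $v$ is the image of
$b_v\sigma_1^{\pm w_v}b_v^{-1}$ for some braid $b_v$. The \emph{standard
choice} represents the cycles over $v$ by braids $b_v\theta^j$. All these
cycles then have the same meridian $\mu_v$.

\begin{lemma}\label{lem:system}
\begin{enumerate}
\item The standard choice extends to a system of cost
\[K_0=C+2g+\max(\nu_2+\nu_3+\nu'-2,\,0).\]
\item Suppose that $r=n_0L$ and that, for some choice of the $b_i$, the images
of the meridians generate $\bG$. Then this choice is a system of cost $C-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the elliptic points and the ramified cusps special. At an unramified
cusp, $\mu_v^{\pm1}$ lifts the generator of $\bG$. At a special point, consider
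the preimage in $\Gamma$ of the cyclic group spanned by the generator. It
contains $\theta^r$. For an elliptic point it is cyclic, since it lies in a
conjugate of $\langle\Delta\rangle$ or $\langle\sigma_1\sigma_2\rangle$. For a
cusp it is $\Gamma\cap b_v\langle\sigma_1,\theta\rangle b_v^{-1}$, which is
cyclic modulo $\mu_v$. So each special point needs one further generator, and
this also yields $\theta^r$. By the product relation, one special point may be
omitted. If none remains, we add $\theta^r$. Hence we can take
$\gamma=2g+\max(\nu_2+\nu_3+\nu'-1,1)$.

(2) Let $\Gamma'$ be generated by the meridians. The $\BG$-set $\BG/\Gamma'$
covers $\cO$. It has the same quotient $\bO$ and the same cycle lengths, and so
the same numbers $\rho_v$. By Lemma~\ref{lem:cong}(3),
$\theta^r=\theta^{n_0L}\in\Gamma'$. Thus $\Gamma'=\Gamma$.
\end{proof}

\subsection{The cost of a Hurwitz orbit}

We call $\cO$ \emph{degenerate} if one of its triples has an entry commuting
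with all three entries. Then all its triples have this property. Two kinds of
non-degenerate orbits need a correction term. We call $\cO$ \emph{tetrahedral}
if $r=1$, $n=12$ and all cycles have length $3$. We call it \emph{icosahedral}
if $r=5$, $n=4$, and there are an unramified cusp of width $3$ and a cusp $v$
of width $1$ with $\lambda_v=-1$. Put $\varepsilon=\frac12$ in the first case,
$\varepsilon=\frac16$ in the second, and $\varepsilon=0$ otherwise.

Let $t_j$ be the number of triples $(x,x,z)\in\cO$ with $\ell(x,z)=j$. Let $t$
be the number of triples in $\cO$ whose middle entry commutes with neither of
the other two. The \emph{weight} of a non-degenerate orbit is
\[
W(\cO)=\frac t{24}-\frac{t_3}4-\frac{t_4}6-\varepsilon .
\]

\begin{prop}\label{pro:cost}
A non-degenerate orbit $\cO$ has a system of cost at most
$\frac13\#\cO-W(\cO)$ with the following property. If $r\ge2$, then at least
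half of the cycles over each unramified cusp are repeated, and so are all but
one of the cycles over each ramified cusp. If $r=1$, then all cycles have
length at least $3$.
\end{prop}

\begin{proof}
Let $s$ be the number of triples in cycles of length at most $2$. Equally many
triples lie in $\sigma_2$-orbits of size at most $2$. No triple does both,
since $\cO$ is non-degenerate. So $t=rn-2s$, and the required bound is
\[
R=\frac{7rn}{24}+\frac s{12}+\frac{t_3}4+\frac{t_4}6+\varepsilon .
\]
We use the standard choice everywhere except in Case D.5. For that choice the
claim on repeated cycles is clear.

\textit{Case A: $r=1$.} For $(x,y,z)\in\cO$, the product $xyz$ commutes with
$x$, $y$ and $z$. If $x$ commuted with $y$, so would $z$. Thus all cycles have
length at least $3$. A triple fixed by $\Delta$ or by $\sigma_1\sigma_2$
satisfies $x\trid y=y$, and hence $\nu_2=\nu_3=0$. By \eqref{eq:genus},
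$6\mid n$ and $K_0=n/6+2$. This is at most $7n/24$ for $n\ge18$. For $n\le12$,
the inequalities $3C\le n\le C^2$ force $n=12$ and $C=4$. Then $\cO$ is
tetrahedral and $K_0=4=R$.

\textit{Case B: $r\ge2$, reduction to seven types.} Put $\nu=\nu_2+\nu_3$.
Since $C\le r\nu_\infty-r\nu'/2$, we have
\[ K_0\le r\nu_\infty+2g+\max(\nu-2,0). \]
Suppose that $\nu_\infty=1$. By Lemma~\ref{lem:adj}, the cusp is unramified and
$rn\le r^2$. Lemma~\ref{lem:cong} gives $r=n=n_0$. Hence $\nu_2,\nu_3>0$ and
$n\ge5$. Now \eqref{eq:genus} gives $3(2g+\nu)\le n+5$, and
$K_0\le(4n-1)/3\le7n^2/24$.

Suppose that $\nu_\infty\ge2$, and put
\[
\Theta=\tfrac7{24}n-\nu_\infty
=\tfrac34\nu_\infty+\tfrac72(g-1)+\tfrac78\nu_2+\tfrac76\nu_3 .
\]
It suffices that $2\Theta\ge2g+\max(\nu-2,0)$. As $2\Theta\ge7g-4+\frac74\nu$,
this holds if $g\ge1$ or $\nu\ge3$. We are left with $g=0$, $\nu\le2$ and
$\Theta<0$. The possibilities are the following.
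\[
\begin{array}{c|ccccccc}
n&3&4&6&6&9&10&12\\\hline
\nu_\infty&2&2&2&3&3&3&4\\
(\nu_2,\nu_3)&(1,0)&(0,1)&(2,0)&(0,0)&(1,0)&(0,1)&(0,0)\\
n_0&1&2&2&1&3&5&2
\end{array}
\]
If $n=3$, the cusp of the fixed point of $\Delta$ is unramified and has width
at most $2$. Then $\cO$ is degenerate, so this type does not occur. If $n=4$,
then $\Delta$ acts on $\bO$ as a double transposition and $\sigma_1\sigma_2$ as
a $3$-cycle. Hence the widths are $1$ and $3$, and the cusp of width $3$ is
adjacent to itself and to the other cusp.

\textit{Case C: one of these types, with $\nu'=0$.} By Lemma~\ref{lem:cong},
the pair $(n,r)$ is $(4,2)$, $(9,3)$, $(10,5)$ or $(12,2)$. Thus $r=n_0$ and
$\nu\le1$, and Lemma~\ref{lem:system}(2) applies. The costs are $3$, $8$, $14$
and $7$. The last two are at most $7rn/24$. For $n=4$ we have $s=t_3=2$ and
$R=3$. For $n=9$ the widths cannot all be $3$, since otherwise the action on
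$\bO$ would factor through $\PSL(2,3)\simeq\AG4$. So $s\ge3$ and
$R\ge\frac{63}8+\frac14>8$.

\textit{Case D: one of these types, with $\nu'\ge1$.}

\textit{Case D.1: $n\in\{9,10,12\}$.} Here
\[K_0\le r\nu_\infty-r\nu'/2+\nu'-1\le r(\nu_\infty-\tfrac12)\le7rn/24.\]

\textit{Case D.2: $n=6$, $\nu_2=2$.} Since $r$ is odd,
$K_0\le2r-\nu'(2r/3-1)\le5r/3<R$.

For $n=6$ and $\nu=0$, the group $\bG$ is conjugate to $\Gamma(2)$ or to
$\Gamma_0(4)$. This gives the next two cases.

\textit{Case D.3: widths $2,2,2$.} The cusps are pairwise adjacent, so the
$\rho_v$ are pairwise coprime. At most one cusp is unramified, since $\cO$ is
non-degenerate. If one is, then $s=2r$ and
$K_0\le r(1+\frac12+\frac13)<\frac{23}{12}r\le R$. Otherwise
$K_0\le r(\frac12+\frac13+\frac15)+1<\frac74r$.

\textit{Case D.4: widths $1,1,4$.} The cusp of width $4$ is adjacent to all
three cusps, and so it is unramified. Let $\rho_1\le\rho_2$ belong to the other
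two. We have $r=L$. If $\rho_1=1$, then $r=\rho_2$, and
Lemma~\ref{lem:system}(2) gives the cost $2r$. As $s\ge t_4=r$, we have
$R\ge2r$. Let $\rho_1\ge2$. Then $K_0=r(1+1/\rho_1+1/\rho_2)$, which is less
than $7r/4$ if $\rho_1\ge3$. If $\rho_1=2<\rho_2$, then $s=r$ and
$K_0\le11r/6=R$. Finally, $\rho_1=\rho_2=2$ would give $r=2$ and $\Lambda=0$,
whereas $3\Lambda=3$ by Lemma~\ref{lem:cong}(2).

\textit{Case D.5: $n=4$.} Let $v$ and $v'$ be the cusps of widths $1$ and $3$,
and put $\rho=\rho_v\ge2$. Then $r\in\{\rho,2\rho\}$, $3\nmid r$, and
$3\lambda_v=2$ in $\Z/r$.

If $r=\rho$, then $\lambda_v$ is a unit, and so $r$ is odd. Here $K_0=r+1$,
which is at most $7r/6$ unless $r=5$. For $r=5$ the orbit is icosahedral and
$R=6$.

Let $r=2\rho$. Let $\pi\in\Gamma$ lift the parabolic generator at $v$.
Represent the cycles over $v'$ by $\pi^ib_{v'}\theta^i$ and
$\pi^ib_{v'}\theta^{i+\rho}$ for $0\le i<\rho$, and keep the standard choice
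over $v$. Then half of the cycles over $v'$ are repeated. The meridians are
$\mu_v$ and the elements $\pi^i\mu_{v'}\pi^{-i}$. The group $\bG$ is generated
by $\pi$ and $\mu_{v'}$, and in $\bG$ we have $\pi^\rho=\mu_v^{\pm1}$. So the
meridians generate a normal subgroup of $\bG$. The quotient is generated by
$\pi$. It satisfies $\pi^\rho=1$, and also $\pi^3=1$ by the product relation.
Hence it is trivial, and Lemma~\ref{lem:system}(2) gives the cost $r+1$. This
is at most $7r/6$ unless $r=4$. For $r=4$ we have $s=4$ and $R=5$.
\end{proof}

\begin{lemma}\label{lem:sum}
The sum of the weights of the non-degenerate orbits is at least $d\Phi/24$.
Equality holds if $m=k_5=0$.
\end{lemma}

\begin{proof}
The numbers $t$, $t_3$, $t_4$ add up to $dk^2$, $dk_3$, $dk_4$. So it suffices
to show that there are at most $dm/12$ tetrahedral and at most $dk_5/5$
icosahedral orbits. Note that $\ell(y,z)=3$ implies $z=y\trid(z\trid y)$.

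Let $(x,y,z)$ lie in a tetrahedral orbit. Then $z\trid y=(xy)^{-1}\trid y$, and
so $z=x^{-1}yx$. Further, $xyz=zxy=x^{-1}yx^2y=x^{-3}(xy)^3$. Both $xyz$ and
$(xy)^3$ commute with $y$, and hence so does $x^3$. Thus there are at most $dm$
such triples.

An icosahedral orbit contains five triples $\tau=(x,y,z)$ with $\ell(x,y)=5$.
They satisfy $\ell(y,z)=3$ and $\theta\tau=\sigma_1^{-1}\tau$. The middle
entries give $xyz\trid y=y^{-1}\trid x$. So $x$ and $y$ determine $z\trid y$,
and hence $z$. Thus there are at most $dk_5$ such triples.
\end{proof}

\section{Nichols algebras over groups}\label{sec:NA}

Let $\fie$ be any field and let $V$ be a finite-dimensional Yetter-Drinfeld
module over $\fie G$ with support $X$. We put $e=\dim V_x$ for $x\in X$, and
$N=\dim V=de$. The braiding is $c(v\otimes w)=xw\otimes v$ for $v\in V_x$. The
group $\BG$ acts on $V^{\otimes3}$ by $\sigma_1\mapsto c_{12}$ and
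$\sigma_2\mapsto c_{23}$. For a $\fie\BG$-module $M$ let
\[
\kappa(M)=\dim\ker T|_M,\qquad T=1+\sigma_1+\sigma_1\sigma_2 .
\]
Thus $\delta(V)=\frac13N(N^2-1)-\kappa(V^{\otimes3})$. The module
$V^{\otimes3}$ is the direct sum of the submodules
$V^{\otimes3}_\cO=\bigoplus_{(x,y,z)\in\cO}V_x\otimes V_y\otimes V_z$. We may
regard $V$ as a Yetter-Drinfeld module over $G_X$. We write
$(n)_{t^r}=\sum_{0\le i<n}t^{ri}$, where $2\le n\le\infty$.

\subsection{Nichols algebras with the most cubic relations}

\begin{definition}
We say that $V$ is \emph{of Fomin-Kirillov type} if $X\simeq X_n$ for some
$n\ge3$, $e=1$, and $x$ acts on $V_x$ by $-1$.
\end{definition}

Let $u=\sqrt{8N+1}-3$, so that $8N=(u+2)(u+4)$. Put $D(N)=0$ for $N\le10$, and
\[
D(N)=\tfrac1{24}Nu(u-6)=\tfrac16N\bigl(2N+7-3\sqrt{8N+1}\bigr)
\qquad\text{for }N\ge10 .
\]

\begin{theorem}\label{thm:main}
Let $V$ be a Yetter-Drinfeld module of finite dimension $N$ over a non-abelian
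group $G$. Assume that its support is a conjugacy class generating $G$. The
following are equivalent.
\begin{enumerate}
\item $\dim\toba_3(V)\le N\bigl(\dim\toba_2(V)-\frac13(N^2-1)\bigr)+D(N)$.
\item $\dim\ker(1+c_{12}+c_{12}c_{23})\ge\frac13N(N^2-1)-D(N)$.
\item $V$ appears in Table~\ref{tab:N} or is of Fomin-Kirillov type.
\end{enumerate}
If $N\ge10$, then neither inequality can be strict. The Hilbert series of
$\toba(V)$ is a product of factors $(n)_t$ and $(n)_{t^2}$ if and only if $V$
appears in Table~\ref{tab:N}.
\end{theorem}

The second theorem describes what happens beyond this threshold.

\begin{theorem}\label{thm:gap}
Let $V$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Assume that the rack $X$ maps onto $X_n$ with $n\ge5$, and write
$N=j\binom n2$. Then
\[\delta(V)\ge\tfrac16Nj(n-2)\bigl(j(n-2)-3\bigr).\]
For $j=1$ and $j=2$ this bound is attained for every $n\ge5$.
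\item If $X$ maps onto no such $X_n$ and $N\ge216$, then
$\delta(V)>N^{7/3}/11$. The exponent $\frac73$ cannot be increased.
\item Let $\alpha<\frac23$. If $\delta(V)\le\alpha N^2$ and $N$ exceeds a bound
depending only on $\alpha$, then $V$ is of Fomin-Kirillov type. This fails for
$\alpha=\frac23$.
\end{enumerate}
\end{theorem}

We settle the elementary parts of Theorem~\ref{thm:main} here. The third
quantum symmetrizer is $(1+c_{23})T$. The map $T$ is the identity on
$\ker(1+c_{23})$, so this kernel lies in the image of $T$. Therefore
\begin{equation}\label{eq:B3}
\dim\toba_3(V)=N\dim\toba_2(V)-\kappa(V^{\otimes3}).
\end{equation}
Hence (1) and (2) both say that $\delta(V)\le D(N)$. Write the Hilbert series
as $\prod_{i\ge1}(1-t^i)^{-a_i}$. Comparing coefficients and using
\eqref{eq:B3}, we find $a_3=\delta(V)$. A factor $(n)_t$ or $(n)_{t^2}$
contributes $0$ or $-1$ to $a_3$. So a factorization as in the theorem implies
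$\delta(V)\le0$, as was observed in \cite{HLV1}. In particular $\delta(V)\le0$
for all modules in Table~\ref{tab:N}.

\subsection{Non-degenerate Hurwitz orbits}

\begin{prop}\label{pro:fox}
Let $\cO$ be a Hurwitz orbit with a system of cost $K$. Let $E_i$ be the
dimension of the kernel of $1+c_{12}$ on the part of $V^{\otimes3}_\cO$
belonging to the $i$-th cycle. Then $E_i\le e^3$ and
\[
\kappa(V^{\otimes3}_\cO)\le Ke^3-\sum_{i\text{ repeated}}(e^3-E_i).
\]
\end{prop}

\begin{proof}
Let $M=\bigoplus_{\tau\in\cO}M_\tau$ be the space $V^{\otimes3}_\cO$, on which
we now let $\sigma_1$ and $\sigma_2$ act by $-c_{12}$ and $-c_{23}$. Let $Z$ be
the space of maps $f:\BG\to M$ with $f(ab)=f(a)+af(b)$ and $f(\sigma_1)=0$.
Such a map is determined by $f(\sigma_2)$. The braid relation is the only
condition, and it reads $(1+c_{12}+c_{23}c_{12})f(\sigma_2)=0$. This operator
is conjugate to $1+c_{12}+c_{12}c_{23}$ by $c_{12}$. Hence
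$\dim Z=\kappa(V^{\otimes3}_\cO)$.

After moving the base point $\tau$ we may assume that $b_1=1$. Let $f_\tau(b)$
be the component of $f(b)$ in $M_\tau$. On $\Gamma$, the map $f_\tau$ is a
$1$-cocycle, and
\begin{equation}\label{eq:mer}
f_\tau(\mu_i)=(1-\mu_i)f_\tau(b_i).
\end{equation}
Suppose that $f_\tau$ vanishes on $b_2,\dots,b_C$ and on the $\gamma$ further
generators. Then it vanishes on $\Gamma$. Every braid has the form
$hb_i\sigma_1^j$ with $h\in\Gamma$, and
$f_\tau(hb_i\sigma_1^j)=f_\tau(h)+hf_\tau(b_i)=0$. Now
$f_\tau(ab)=f_\tau(a)+af_{a^{-1}\tau}(b)$ shows that $f=0$. So $f$ is
determined by $K$ vectors in $M_\tau$, and $\dim M_\tau=e^3$.

If $\mu_i=\mu_j$ with $j<i$, then by \eqref{eq:mer} the vector
$f_\tau(b_i)-f_\tau(b_j)$ is fixed by $\mu_i$. The fixed space of $\mu_i$ in
$M_\tau$ has dimension $E_i$. This proves both claims.
\end{proof}

\subsection{Degenerate Hurwitz orbits}

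\begin{lemma}\label{lem:third}
Let $M=M_1\oplus M_2\oplus M_3$ be a finite-dimensional $\fie\BG$-module whose
summands are permuted via $\BG\to\SG3$. Then $\kappa(M)\le\frac13\dim M$. This
applies to $V^{\otimes3}_\cO$ for every degenerate orbit with $\#\cO>1$.
\end{lemma}

\begin{proof}
Let $v_1+v_2\in\ker T$ with $v_i\in M_i$. The component of $T(v_1+v_2)$ in
$M_3$ is $\sigma_1\sigma_2v_2$, and its component in $M_1$ is
$v_1+\sigma_1v_2$. So $v_2=v_1=0$, and $\ker T$ embeds in $M_3$.

Let $\cO$ be degenerate with $\#\cO>1$. If the entries of a triple commute
pairwise, choose an entry which occurs exactly once. Otherwise choose the
unique entry which commutes with all three. The chosen element occurs exactly
once in every triple of $\cO$, and its position defines the decomposition.
\end{proof}

\section{The inequality for arbitrary racks}\label{sec:ineq}

\begin{prop}\label{pro:ineq}
Put $h=ek$. Then
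\begin{equation}\label{eq:ineq}
\frac{24\,\delta(V)}N\ \ge\ e^2\Phi+6ke(e-1)\ \ge\ h^2-6h-e^2m .
\end{equation}
Further, the following hold.
\begin{enumerate}
\item If $e=1$, $k>2$ and $x$ does not act on $V_x$ by $-1$, then the first
inequality is strict.
\item If $X$ is $X_3$ or $\mathcal T$, then
$24\,\delta(V)/N\ge e^2\Phi+12ke(e-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\fie$ is algebraically closed. A composition series of $V$
induces a filtration of $V^{\otimes3}$ by $\BG$-submodules. Passing to the
associated graded module can only increase $\kappa$. So we may assume that $V$
is semisimple. Then $V_x$ has a basis $v_1,\dots,v_e$ with $xv_i=q_iv_i$. Let
$e'$ be the number of $i$ with $q_i\ne-1$.

The module $V_x^{\otimes3}$ splits according to the multiset $\{i,j,l\}$ of
indices of $v_i\otimes v_j\otimes v_l$. Lemma~\ref{lem:third} applies to each
summand with a non-constant multiset. On $v_i^{\otimes3}$ the map $T$ is the
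scalar $1+q_i+q_i^2$, which is non-zero if $q_i=-1$. Hence
\[ \kappa(V_x^{\otimes3})\le\tfrac13(e^3-e)+e'. \]
Splitting $V_x^{\otimes2}$ in the same way gives
\begin{equation}\label{eq:xx}
\dim\ker(1+c)|_{V_x\otimes V_x}\le\tfrac12e(e+1)-e'.
\end{equation}
There are $dk$ triples $(x,x,z)$ with $xz\ne zx$. Each is a cycle of length one
over an unramified cusp of a non-degenerate orbit. By
Proposition~\ref{pro:cost}, at least half of them are repeated. By
\eqref{eq:xx}, each has $e^3-E_i\ge e(\frac12e(e-1)+e')$.

Now $\delta(V)=\sum_\cO\bigl(\frac13e^3\#\cO-\kappa(V_\cO^{\otimes3})\bigr)-\frac13de$.
Propositions~\ref{pro:cost} and \ref{pro:fox} and Lemmas~\ref{lem:sum} and
\ref{lem:third} yield
\[
\frac{\delta(V)}d\ge\frac{e^3\Phi}{24}+\frac{ke^2(e-1)}4
+e'\Bigl(\frac{ke}2-1\Bigr).
\]
As $k\ge2$, this proves the first inequality in \eqref{eq:ineq} and claim (1).
The second inequality follows from \eqref{eq:Phi}.

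For (2) we use that the centralizer of $x$ in $G_X$ is abelian, and that there
are $dk/2$ orbits of size $8$, with cycle lengths $1,1,3,3$
\cite[\S1.3, \S7.1, \S7.2]{HLV1}. In such an orbit $r\ge2$ and $r\mid8$. So the
cycles of length $3$ lie over an unramified cusp, and one of them is repeated.
Further, $V=V^1\oplus\dots\oplus V^e$ for Yetter-Drinfeld submodules with
$\dim V^i_x=1$. For $x\ne y$, the map $c^3$ sends $V^i_x\otimes V^j_y$ to
$V^j_x\otimes V^i_y$. Hence a cycle of length $3$ has
$E_i\le\frac12e^2(e+1)$. This adds a second term $ke^2(e-1)/4$ to the last
estimate.
\end{proof}

For the opposite inequality we use the identity
\begin{equation}\label{eq:fact}
T(1-\sigma_1\sigma_2)=(1-\sigma_1^2\sigma_2)(1+\sigma_1).
\end{equation}
It follows from the braid relation and is a special case of the factorizations
in \cite{DKKT}. We call $V$ \emph{saturated} if $e=1$ and
$(-c)^{\ell(x,y)}=1$ on $V_x\otimes V_y$ for all $x,y\in X$. Every $X$ supports
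a saturated module over $G_X$, given by $xv_y=-v_{x\trid y}$.

\begin{lemma}\label{lem:upper}
Let $V$ be saturated. Then $\delta(V)\le dk^2$. If $k=k_3$ and $m=0$, then
$\delta(V)=dk(k-6)/24$.
\end{lemma}

\begin{proof}
On $V_\cO^{\otimes3}$ the kernel of $1+\sigma_1$ has dimension $C$. By
\eqref{eq:fact}, $1-\sigma_1\sigma_2$ maps it to $\ker T$. A vector $v$ in the
kernel of this map satisfies $\sigma_1v=\sigma_2v=-v$, so it is determined by
one component. Hence $\kappa(V_\cO^{\otimes3})\ge C-1$.

Let $\cO$ be degenerate with $\#\cO>1$. The triples having the element chosen
in Lemma~\ref{lem:third} in one of the first two positions form $\frac13\#\cO$
cycles. So $C-1\ge\frac13\#\cO$. Therefore
\[
\delta(V)\le\sum_{\cO\text{ non-degenerate}}\bigl(\tfrac13\#\cO-C+1\bigr).
\]
In a non-degenerate orbit every triple has an entry commuting with neither of
the other two. There are at most $3dk^2$ such triples, and the first claim
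follows.

If $k=k_3$ and $m=0$, then $X$ is braided. By \cite[\S1.3]{HLV1}, the
non-degenerate orbits have cycle lengths $(1,1,3,3)$ or $(2,2,3,3,3,3)$, or
consist of eight cycles of length $3$. Then $\frac13\#\cO-C+1$ is $-\frac13$,
$\frac13$ or $1$. In each case this equals $W(\cO)$. So
$\delta(V)\le d\Phi/24$ by Lemma~\ref{lem:sum}, and \eqref{eq:ineq} gives
equality.
\end{proof}

\section{Racks with few non-commuting elements}\label{sec:size}

We need the following result of Liebeck and Saxl \cite[Thm.\,2]{LS}. Let $P$ be
a primitive permutation group on a finite set $\Omega$. Assume that some
non-identity element moves fewer than $\frac13\#\Omega$ points. Then
$\AG n^{\,a}\subseteq P\subseteq\SG n\wr\SG a$ for some $n\ge5$ and $a\ge1$,
and $\Omega$ is the set of $a$-tuples of $l$-subsets of $\{1,\dots,n\}$ for
some $l$, with the product action.

\begin{lemma}\label{lem:tri}
We have $k\ge d/3$, or $k\ge2d^{2/3}$, or $X$ maps onto $X_n$ for some $n\ge5$.
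\end{lemma}

\begin{proof}
Let $X\to\Omega$ be a surjective map of $G$-sets. The proportion of points of
$\Omega$ moved by $x\in X$ is at most $k/d$. Assume that $k<d/3$, and choose
$\Omega$ primitive with $\#\Omega>1$. As $X$ generates $G$, the element $x$
acts non-trivially on $\Omega$. So the image $P$ of $G$ is as above.

If $a>1$, then $P$ is transitive on the $a$ coordinates, and $x$ permutes them
non-trivially. One coordinate of a fixed point of $x$ is then determined by
another. So $x$ fixes at most a fifth of $\Omega$, a contradiction. Thus $P$ is
$\AG n$ or $\SG n$, and $X$ maps onto a conjugacy class $Y$ of $P$. Let $s$ be
the number of letters moved by $x$. If $s=2$, then $Y=X_n$.

Suppose that $s\ge n-2$. Join two $l$-subsets if they differ by the exchange of
one letter. This graph is regular of degree $l(n-l)\ge4$. Two $x$-stable
subsets are joined only if both exchanged letters are fixed by $x$. So a stable
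subset has at most one stable neighbour. Counting edges, we see that $x$ moves
at least $\frac37$ of $\Omega$, a contradiction.

There remains $3\le s\le n-3$. Then $n\ge6$, and $Y$ is a class of $\SG n$.
Taking supports maps $Y$ onto the set of $s$-subsets, with fibres of size at
least two. If $x$ moves the letter $i$, then it moves every subset containing
exactly one of $i$ and $x(i)$. Hence
\[
\frac kd\ge\frac{2s(n-s)}{n(n-1)}\ge\frac{18}{5n},\qquad
d\ge2\binom n3\ge\frac{5n^3}{27}.
\]
It follows that $k^3\ge(\frac{18}5)^3\frac5{27}d^2>8d^2$.
\end{proof}

\begin{prop}\label{pro:size}
If $X$ is not isomorphic to any $X_n$, then $8d\le(k+1)(k+3)$ or $2d\le3k$.
\end{prop}

\begin{proof}
Suppose that $X$ maps onto $X_n$, $n\ge5$, with fibres of size $f\ge2$. Put
$k_0=2(n-2)$. Then $k\ge fk_0$, and
\[8d=f(k_0+2)(k_0+4)\le(fk_0+1)(fk_0+3)\]
because $(f-1)k_0^2\ge2k_0+8$. So assume that $X$ has no such quotient. If
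$k\ge2d^{2/3}$, then $d>8$ since $d>k$, and so $k^2\ge8d$. If $k\ge d/3$ and
$d\ge60$, then $(k+1)(k+3)\ge d^2/9+4d/3\ge8d$. By Lemma~\ref{lem:tri} we may
therefore assume that $d<60$.

The finite group $G/Z(G)$ is non-abelian, since all abelian quotients of $G$
are cyclic. Let $H$ be a non-abelian quotient of it of minimal order. Let $Y$
be the image of $X$ in $H$, and let $y\in Y$. Then $k/d\ge k(Y)/d(Y)$. The
group $H$ has trivial center, its commutator subgroup $H'$ is its unique
minimal normal subgroup, $H=H'\langle y\rangle$, and $Y\subseteq yH'$.

If $H'$ is abelian, then $C_{H'}(y)\subseteq Z(H)=1$. So
$k(Y)=d(Y)-1\ge\frac23d(Y)$. Otherwise $H'=S^a$ for a non-abelian simple group
$S$, and $y$ permutes the factors cyclically. Then $d(Y)\ge(\#S)^{a-1}$, which
forces $a=1$. Thus $H$ is almost simple, and $Y$ occurs in Table~\ref{tab:C}.
There $k(Y)\ge\frac23d(Y)$, except for $(d(Y),k(Y))=(36,20)$. In that case
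$X\simeq Y$, and $8d=288\le21\cdot23$.
\end{proof}

\begin{corollary}\label{cor:size}
We have $8d\le(k+2)(k+4)$. For $d>6$, equality holds if and only if
$X\simeq X_n$ for some $n$. Further, $ek\ge u$. For $N\ge10$, the equality
$ek=u$ holds only if $e=1$ and $X\simeq X_n$ for some $n$.
\end{corollary}

\begin{proof}
For $X_n$ we have $d=\binom n2$ and $k=2(n-2)$, which gives equality. Suppose
that $2d\le3k$. For $k\ge5$ we get $8d\le12k<(k+2)(k+4)$. For $k=2,3,4$ we get
$d\le3,4,6$, respectively. So the first two claims follow from
Proposition~\ref{pro:size}. The others follow from the identity
\begin{equation}\label{eq:scale}
(ew+2)(ew+4)=e(w+2)(w+4)+(e-1)(ew^2-8)
\end{equation}
with $w=k$. Indeed, the last term is non-negative, and it vanishes only for
$e=1$ and for $e=k=2$, where $N=6$.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and \ref{thm:gap}}
\label{sec:proof}

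In view of Section~\ref{sec:NA}, Theorem~\ref{thm:main} follows from
Propositions~\ref{pro:small}, \ref{pro:FK} and \ref{pro:large} below.

\subsection{The racks of Table~\ref{tab:N}}

\begin{prop}\label{pro:small}
If $\delta(V)\le0$, then $V$ appears in Table~\ref{tab:N}.
\end{prop}

\begin{proof}
By \eqref{eq:ineq}, $\Phi\le0$. So $X$ appears in the table by
Lemma~\ref{lem:nine}. Suppose that $e\ge2$. Then \eqref{eq:ineq} gives
$\Phi+3k\le0$, which leaves only $X_3$ and $\mathcal T$. For these,
Proposition~\ref{pro:ineq}(2) gives $\Phi+6k\le0$, which is false. Hence $e=1$,
and $V$ is absolutely irreducible.

For braided racks, the main theorem of \cite{HLV1} says that the absolutely
irreducible modules with $\delta(V)\le0$ are those in the table. The remaining
racks are $\Aff(5,2)$ and $\Aff(5,3)$. They have $\Phi=0$, and so $x$ acts on
$V_x$ by $-1$ by Proposition~\ref{pro:ineq}(1).
\end{proof}

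\subsection{The racks $X_n$}

\begin{prop}\label{pro:FK}
Let $X=X_n$ with $n\ge5$, let $e=1$, and let $x$ act on $V_x$ by $q$. If
$q=-1$, then $\delta(V)=D(N)$. Otherwise $\delta(V)\ge D(N)+6\binom n4$.
\end{prop}

\begin{proof}
Here $k=k_3=u$ and $m=0$, so $d\Phi/24=D(N)$. In $G_X$ the element $x^2$ is
central and independent of $x$. It acts on $V$ by $q^2$. If $x$ and $y$ are
disjoint transpositions, then $y$ acts on $V_x$ by $\pm q$. Some element of
$G_X$ interchanges $x$ and $y$, so $x$ acts on $V_y$ by the same scalar. Hence
$c^2=q^2$ on $V_x\otimes V_y$.

If $x$ and $y$ do not commute, they generate a subrack $X_3$. The centralizer
of $x$ in $G_{X_3}$ is $\langle x\rangle$ \cite[\S7.1]{HLV1}. So over this
subrack there is a basis with $xv_y=qv_{x\trid y}$, and $c^3=q^3$ on
$V_x\otimes V_y$. For $q=-1$ the module $V$ is therefore saturated, and
Lemma~\ref{lem:upper} applies.

Let $q\ne-1$. Then $q^2\ne1$ or $q^3\ne-1$. So $E_i=0$ for all cycles of length
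$2$, or for all cycles of length $3$. The triples whose product is a $4$-cycle
form $6\binom n4$ orbits, with $r=4$ and cycle lengths $2,2,3,3,3,3$. In each
of them, Proposition~\ref{pro:cost} provides repeated cycles of both lengths.
By Proposition~\ref{pro:fox}, each of these orbits adds at least $1$ to the
lower bound $d\Phi/24$ in the proof of Proposition~\ref{pro:ineq}.
\end{proof}

\subsection{The remaining modules}

\begin{prop}\label{pro:large}
Let $N\ge10$. Assume that $e\ge2$ or that $X$ is not isomorphic to any $X_n$.
Then $\delta(V)>D(N)$.
\end{prop}

\begin{proof}
We have $u\ge6$, and we must show that $24\,\delta(V)/N>u(u-6)$. If $m=0$, this
follows from \eqref{eq:ineq}, since $h>u$ by Corollary~\ref{cor:size}. So let
$m>0$. Then $X$ is not a rack of transpositions. Conjugation by $x$ has an
orbit of size $3$ on $X$, and so $k=3$ or $k\ge5$.

If $k=3$, then $d=4$ by Corollary~\ref{cor:size}, and $X\simeq\mathcal T$. By
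Proposition~\ref{pro:ineq}(2),
\[
24\,\delta(V)/N\ge24e^2-36e>32e-80\ge8N-8-12u=u(u-6).
\]

Let $k\ge5$ and put $w=k-1$. We claim that $u\le ew$, that is,
$8de\le(ew+2)(ew+4)$. If $8d\le(w+2)(w+4)$, this follows from
\eqref{eq:scale}. Otherwise Proposition~\ref{pro:size} gives
$(k+1)(k+3)<8d\le12k$. This forces $d\le9$, and so $e\ge2$. Since $w\ge4$, we
then have $8d\le12(w+1)\le ew^2+6w+8/e$. The claim follows.

Thus $h\ge u+e$. From \eqref{eq:ineq} and $m\le k$ we obtain
\[
24\,\delta(V)/N\ge h(h-e-6)\ge(u+e)(u-6)\ge u(u-6).
\]
Equality throughout would require $m=k$ and $e(k-1)=u=6$. This means $m=k=7$,
which contradicts $3\mid m$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:gap}}

(1) Let the fibres of $X\to X_n$ have size $f$, so that $j=ef$. Put
$h_0=2j(n-2)\ge6$. If $y$ is counted by $m$, then the images of $x$ and $y$ in
$X_n$ commute. Hence $k\ge2f(n-2)+m$, that is, $h\ge h_0+em$. By
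\eqref{eq:ineq},
\[
24\,\delta(V)/N\ge h_0(h_0-6)+em(2h_0-6+em-e)\ge h_0(h_0-6).
\]
This is the claimed bound. For $j=1$ it is attained by
Proposition~\ref{pro:FK}. For $j=2$ take the reflections of the Weyl group of
type $D_n$. They satisfy $d=n(n-1)$, $k=k_3=4(n-2)$ and $m=0$. By
Lemma~\ref{lem:upper}, a saturated module has
\begin{equation}\label{eq:Dn}
\delta(V)=\tfrac13N(n-2)(2n-7)<\tfrac23N^2 ,
\end{equation}
and so it attains the bound.

(2) Lemma~\ref{lem:tri} gives $h\ge\min(N/3,2N^{2/3})=2N^{2/3}\ge72$. Also
$e^2m\le h^2/3$, because $m>0$ implies $k\ge3$. By \eqref{eq:ineq},
\[24\,\delta(V)/N\ge\tfrac23h^2-6h\ge\tfrac7{12}h^2\ge\tfrac73N^{4/3},\]
and $\frac7{72}>\frac1{11}$. The class of $3$-cycles in $\AG n$, $n\ge5$, maps
onto no rack of transpositions. It has $d=2\binom n3$ and $k\le3n^2$. By
Lemma~\ref{lem:upper}, a saturated module on it has
$\delta(V)=O(n^7)=O(N^{7/3})$.

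(3) By (2) we may assume that $X$ maps onto some $X_n$ with $n\ge5$. If $j=1$
and $V$ is not of Fomin-Kirillov type, then
$\delta(V)\ge(\frac43-o(1))N^2$ by Proposition~\ref{pro:FK}. If $j\ge2$, then
(1) gives
\[
\frac{\delta(V)}{N^2}\ge\frac{(n-2)\bigl(j(n-2)-3\bigr)}{3n(n-1)}.
\]
The right hand side exceeds $\alpha$ for all but finitely many pairs $(j,n)$.
The last assertion follows from \eqref{eq:Dn}.\qed

\begin{corollary}
Let $V$ be as in Theorem~\ref{thm:main}, with $N\ge10$. Then
\[
\dim\toba_2(V)\ge\binom N2+\frac{Nu}6,\qquad
\dim\toba_3(V)\ge\binom N3+\frac{Nu(4N+u-6)}{24}.
\]
The second inequality is an equality if and only if $V$ is of Fomin-Kirillov
type, and then so is the first.
\end{corollary}

\begin{proof}
Each orbit in $X^2$ contributes at most $e^2$ to $\dim\ker(1+c)$. By
\eqref{eq:xx}, applied to the semisimplification over the algebraic closure, an
orbit $\{(x,x)\}$ contributes at most $\frac12e(e+1)$. So
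\[
\dim\ker(1+c)\le\tfrac12de(e+1)+de^2\bigl(\tfrac12(d-1-k)+\tfrac13k\bigr).
\]
Hence $\dim\toba_2(V)\ge\binom N2+Nek/6$, with equality for Fomin-Kirillov
type. Now apply Corollary~\ref{cor:size}, Equation~\eqref{eq:B3} and
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The assumption that $X$ generates $G$ is needed. Take a module from
Table~\ref{tab:N}. The sum of $a$ copies of it, one for each factor of $G^a$,
is an irreducible Yetter-Drinfeld module over $G\wr\SG a$. Its Hilbert series
is the $a$-th power of the original one. So $\delta\le0$ occurs in arbitrarily
large dimension.
\end{remark}

\begin{remark}
Suppose that the Hilbert series of $\toba(V)$ is a product of factors
$(n)_{t^r}$ with arbitrary $r$. Since $a_3=\delta(V)$, at least $D(N)$ of these
factors have $r=3$. We do not decide here whether such a factorization can
occur outside Table~\ref{tab:N}.
\end{remark}

\section*{Appendix. Racks and Nichols algebras}

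In Table~\ref{tab:N}, $V$ is induced from a linear character $\chi$ of the
centralizer of $x_1$ in $G_X$, and $q=\chi(x_1)$. The labels $x_i$ are those of
\cite{HLV1}. The Hilbert series are quoted from \cite{GHV,HLV1}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|l|l|}
\hline
Rack&$d$&$k$&$\Phi$&Character&Hilbert series\\\hline
$X_3$&3&2&$-8$&$q=-1$&$(2)_t^2(3)_t$\\
&&&&$\mathrm{char}\,\fie=2$, $q^2+q+1=0$&$(3)_t(4)_t(6)_t(6)_{t^2}$\\\hline
$\mathcal T$&4&3&$-12$&$\mathrm{char}\,\fie=2$, $q=\chi(x_4x_2)=1$&$(2)_t^2(3)_t^2$\\
&&&&$\mathrm{char}\,\fie\ne2$, $-q=\chi(x_4x_2)=1$&$(2)_t^2(3)_t(6)_t$\\
&&&&$q^2+q+1=0$, $\chi(x_4x_2x_1)=-1$&$(6)_t^4(2)_{t^2}^2$\\\hline
$\Aff(5,2)$, $\Aff(5,3)$&5&4&0&$q=-1$&$(4)_t^4(5)_t$\\\hline
$X_4$&6&4&$-8$&$q=-1$&$(2)_t^2(3)_t^2(4)_t^2$\\\hline
$\mathcal B$&6&4&$-8$&$q=\chi(x_6)=-1$&$(2)_t^2(3)_t^2(4)_t^2$\\\hline
$\Aff(7,3)$, $\Aff(7,5)$&7&6&0&$q=-1$&$(6)_t^6(7)_t$\\\hline
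$X_5$&10&6&0&$q=-1$&$(4)_t^4(5)_t^2(6)_t^4$\\\hline
\end{tabular}
\medskip
\caption{Nichols algebras with many cubic relations}
\label{tab:N}
\end{table}

Table~\ref{tab:C} lists the conjugacy classes of size less than $60$ which
generate an almost simple group and are not isomorphic to a rack $X_n$. The
socle of such a group has a proper subgroup of index less than $60$. By
\cite[App.\,B]{DM}, it is an alternating group, a Mathieu group, $\PSL(2,q)$
with $q\le53$, $\PSL(3,q)$ with $q\le7$, or one of $\PSL(4,3)$, $\PSL(5,2)$,
$\mathrm{PSU}(3,3)$, $\mathrm{PSU}(3,5)$, $\mathrm{PSU}(4,2)$,
$\mathrm{Sp}(6,2)$. The entries follow from the known centralizers in the
automorphism groups of $\AG n$ and $\PSL(2,q)$, and from \cite{Atlas} for the
other groups.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l||l|l|}
\hline
Group&$(d,k)$&Group&$(d,k)$\\\hline
$\AG5$&$(12,10)$, $(15,12)$, $(20,18)$&$\PSL(2,8)$&$(56,54)$\\
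$\SG5$&$(20,18)$, $(30,28)$&$\PSL(2,11)$&$(55,48)$\\
$\AG6$&$(40,36)$, $(45,40)$&$\mathrm{PSU}(3,3)$&$(56,54)$\\
$\mathrm{PGL}(2,9)$&$(36,30)$&$\mathrm{PSU}(4,2)$&$(40,27)$, $(45,32)$\\
$\PSL(2,7)$&$(21,16)$, $(24,21)$, $(42,40)$, $(56,54)$&$W(E_6)$&$(36,20)$\\
$\mathrm{PGL}(2,7)$&$(28,24)$, $(42,40)$, $(56,54)$&&\\\hline
\end{tabular}
\medskip
\caption{Small generating classes of almost simple groups}
\label{tab:C}
\end{table}

\end{document}
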